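\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\mathsf{g}}
\newcommand{\tf}{\tilde f}
\newcommand{\tphi}{\tilde\varphi}
\newcommand{\tZ}{\tilde Z}
\newcommand{\tD}{\tilde D}
\newcommand{\tB}{\tilde B}
\newcommand{\tSigma}{\tilde\Sigma}
\newcommand{\hA}{\hat A}

\begin{document}

\title{State Evolution under Lindeberg's Condition,\\ with Applications to Sparse Spatial Coupling}
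\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove state evolution for approximate message passing (AMP) driven by a symmetric matrix with independent centered entries and any variance profile with bounded row sums. For bounded, possibly discontinuous nonlinearities, Lindeberg's condition is sufficient. It is also necessary when individual variances are negligible. No bound on the operator norm is required, so the result covers entries with only two moments and sparse matrices whose degree diverges arbitrarily slowly.

Under a further moment condition we treat pseudo-Lipschitz nonlinearities of every order. For Wigner matrices, the exact requirement is that all moments of order less than four be finite. This settles a conjecture of Javanmard and Montanari, which we show to be false if the growth of the local Lipschitz constants is unrestricted. For bounded smooth nonlinearities and Wigner matrices with four moments, the error after $t$ iterations in dimension $N$ is at most $C^t/\sqrt N$.
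\end{abstract}

\section{Introduction}

An approximate message passing (AMP) algorithm \cite{DMM09} alternates between a multiplication by a large random matrix and a coordinatewise nonlinearity. For a symmetric matrix $A\in\R^{N\times N}$ it reads
\begin{equation}\label{eq:AMP}
x_i^{t+1}=\sum_{j=1}^N A_{ij}\,f_j^t(x_j^t)-B_i^t\,f_i^{t-1}(x_i^{t-1}),\qquad x_i^t\in\R^q .
\end{equation}
With the right memory coefficients $B_i^t$, the entries of $x^t$ behave for large $N$ like Gaussian vectors. Their covariances obey a deterministic recursion called \emph{state evolution}.

Building on \cite{Bol14,BM11}, Javanmard and Montanari \cite[Theorem 1]{JM13} proved this for Gaussian $A$, Lipschitz nonlinearities and any fixed $q$. They deduced it for Gaussian matrices with block-constant variances, such as the spatially coupled matrices of compressed sensing. They also conjectured that it persists for general independent entries and locally Lipschitz nonlinearities of polynomial growth. Later work has advanced in four directions.

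\begin{description}
\item[Non-Gaussian entries.] Sub-Gaussian entries were treated in \cite{BLM15} for polynomial nonlinearities and in \cite{CL21} for Lipschitz ones. The weakest tail assumption we know of is that of Dwivedi and Kim \cite{DK26}. They require uniformly integrable fourth powers, together with equal variances and $C^1$ Lipschitz nonlinearities.

\item[Variance profiles and sparsity.] Wang, Zhong and Fan \cite{WZF24} allow sparse entries with variances $O(1/N)$ and asymptotically equal row sums, under conditions on moments of all orders. Hachem \cite{Hac24} allows sparse profiles with unequal row sums. For Lipschitz nonlinearities, both results need nondegenerate variances and a bounded operator norm. In sparse models the latter asks for about $\log N$ nonzero entries per row.

\item[Non-Lipschitz nonlinearities.] For Gaussian or orthogonally invariant matrices, polynomial growth is covered by \cite{Yan19,Fan22}. For Gaussian matrices, jumps are covered by \cite{Yan19,RTA26}. Golikov and Yang \cite{GY22} handle dense non-Gaussian matrices with all moments, when the nonlinearities are smooth with polynomially bounded derivatives of all orders. Without such smoothness, \cite{Hac24} obtains state evolution for a sequence that solves \eqref{eq:AMP} approximately, but not for the orbit itself.

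\item[Growing number of iterations.] Finite-sample theories for Gaussian matrices include \cite{RV18,LW22,BHX25,Ree25}. For sub-Gaussian matrices, Han \cite{Han25} proves entrywise and averaged state evolution with error $(C\log N)^{Ct^5}N^{-1/C^t}$. This is informative for $t\ll\log\log N$.
\end{description}

This paper makes progress in each direction with a single argument.
\begin{enumerate}
\item For bounded nonlinearities, state evolution holds under Lindeberg's condition alone, for any variance profile and without nondegeneracy assumptions (Theorem \ref{thm:SE}(a)). A converse of Feller type shows that this condition cannot be weakened (Theorem \ref{thm:sharp}(i)).
\item The conjecture of \cite{JM13} is true when the local Lipschitz constants grow polynomially, under a moment condition that does not bound the operator norm (Theorem \ref{thm:SE}(c)). For Wigner matrices we find the exact moment threshold. The conjecture is false if only the values of the nonlinearity grow polynomially (Theorem \ref{thm:sharp}(ii),(iii)).
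\item For bounded smooth nonlinearities and Wigner matrices with four moments, the error is $C^tN^{-1/2}$. State evolution therefore remains valid for $c\log N$ iterations (Theorem \ref{thm:rate}).
\end{enumerate}
Our statements concern empirical averages. We do not address entrywise limits \cite{BHX25,Han25}, non-separable nonlinearities \cite{LWF25} or dependent entries \cite{DLS23}.

The proof compares AMP with the self-avoiding cavity iteration that Chen and Tang \cite{CT21} introduced for the Sherrington--Kirkpatrick model. Other rigorous cavity arguments appear in \cite{BHX25,DGPZ26}. We analyze this iteration through second moments only, using the fluctuation averaging idea of random matrix theory \cite{EKY13}. The operator norm is replaced by discrepancy bounds in the spirit of \cite{FKS89}. Polynomial growth needs one further ingredient: we control the $a$-th largest coordinate of the orbit by deleting $a$ indices at a time.

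Section \ref{sec:main} states the results, and Section \ref{sec:SC} applies them to spatial coupling. Section \ref{sec:proof} proves the positive results and Section \ref{sec:sharp} their sharpness.

\section{Main result}\label{sec:main}

The integer $q$ is fixed, and dependence on $N$ is usually left implicit. An \emph{array} is a family $u=(u_i)_{i\in[N]}$ of scalars, vectors or matrices. With $|\cdot|$ the Euclidean (Frobenius) norm, we set
\[
\av u=\frac1N\sum_{i}u_i,\qquad \|u\|_p=\av{|u|^p}^{1/p},\qquad (Au)_i=\sum_jA_{ij}u_j .
\]
Arrays are multiplied index by index. A family of functions $\varphi=(\varphi_i)$ acts by $\varphi(u)_i=\varphi_i(u_i)$.

\begin{definition}
An \emph{AMP instance} is a triple $(A,f,D)$ as follows.
\begin{enumerate}
\item $A$ is symmetric, and the entries $(A_{ij})_{i\le j}$ are independent and centered. The variance profile $S=(s_{ij})$, $s_{ij}=\E A_{ij}^2$, satisfies $\sum_js_{ij}\le1$ for all $i$.
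\item The $f_i^t:\R^q\to\R^q$, $t\ge0$, are deterministic Borel functions of polynomial growth.
\item The $D_i^t$ are deterministic $q\times q$ matrices.
\end{enumerate}
Its \emph{orbit} is given by \eqref{eq:AMP} with $x^0=0$, $f^{-1}=0$ and $B^t=SD^t$.
\end{definition}

Any constant bound on the row sums of $S$ reduces to this case by rescaling $A$ and $f$. An initial condition is encoded by constant functions $f_i^0$. Side information is encoded in the dependence of $f_i^t$ on $i$. If it is random and independent of $A$, one conditions on it.

\subsection{State evolution}

Let $G\sim\mathsf N(0,I_q)$. Starting from $\Sigma_i^0=0$, define
\begin{equation}\label{eq:SE}
Z_i^t=(\Sigma_i^t)^{1/2}G,\qquad \Sigma_i^{t+1}=\sum_js_{ij}\,\E\big[f_j^t(Z_j^t)f_j^t(Z_j^t)^\sT\big].
\end{equation}
For a function $\varphi$, let $\omega_\eta\varphi(x)$ be the supremum of $1\wedge|\varphi(x')-\varphi(x'')|$ over $x',x''$ in the open ball of radius $\eta$ around $x$.

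\begin{definition}
A family $\varphi$ is \emph{regular at time $t$} if
$\lim_{\eta\to0}\limsup_{N\to\infty}\av{\E\,\omega_\eta\varphi(Z^t)}=0$.
\end{definition}

For example, $\varphi_i=g(\cdot,y_i)$ is regular if $g$ is continuous and the empirical laws of $(\Sigma^t_i,y_i)$ are tight. If the average law of $(Z_i^t,y_i)$ converges weakly, $g$ need only be continuous almost everywhere under the limit.

\begin{definition}
A sequence of instances is \emph{admissible up to time $T$} if it satisfies Lindeberg's condition
\begin{equation}\label{eq:Lind}
\frac1N\sum_{i,j}\E\big[A_{ij}^2\one\{|A_{ij}|>\eta\}\big]\to0\qquad\text{for all }\eta>0,
\end{equation}
and if, for each $t\le T$, the family $f^t$ is regular at time $t$ and
\begin{equation}\label{eq:Stein}
\big\|\E[f^t(Z^t)G^\sT]-D^t(\Sigma^t)^{1/2}\big\|_2\to0 .
\end{equation}
\end{definition}

The left side of \eqref{eq:Stein} vanishes for the usual choice $D^t=\E\nabla f^t(Z^t)$ whenever Gaussian integration by parts applies. It also vanishes for $D^t=\E[f^t(Z^t)(Z^t)^\sT](\Sigma^t)^{+}$, where $+$ denotes the pseudoinverse.

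\begin{theorem}\label{thm:SE}
Consider a sequence of instances that is admissible up to time $T$. Suppose there are a constant $L$ and deterministic weights $h_i\ge1$ such that one of the following holds for all $t\le T$, $i$, $x$ and $x'$.
\begin{itemize}
\item[(a)] $|f_i^t(x)|\le L$ and $|D_i^t|\le L$. In this case let $p=0$.
\item[(b)] $|f_i^t(x)|\le L(h_i+|x|)$ and $|D_i^t|\le L$. The empirical laws of $h^2$ are uniformly integrable, and $\|A\|_\op$ is bounded in probability. In this case let $p=2$.
\item[(c)] For some integer $k\ge1$, we have $|f_i^t(x)|\le L(h_i+|x|)^k$, $|D_i^t|\le Lh_i^{k-1}$ and
\[
|f_i^t(x)-f_i^t(x')|\le L(h_i+|x|+|x'|)^{k-1}|x-x'| .
\]
Further, $\sup_N\|h\|_b<\infty$ for all $b<P$, where $P\in(2,\infty]$ and $P=\infty$ if $k>1$, and
\begin{equation}\label{eq:mom}
\sup_N\frac1N\sum_{i,j}\E|A_{ij}|^b<\infty\qquad\text{for all }b\ge2 .
\end{equation}
In this case let $p$ be any number in $[2,P)$.
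\end{itemize}
Let $t\le T$, and let $\psi$ be a real Borel family, regular at time $t$, with $|\psi_i(x)|\le L(h_i+|x|)^p$. Then
\begin{equation}\label{eq:main}
\frac1N\sum_{i=1}^N\big[\psi_i(x_i^t)-\E\psi_i(Z_i^t)\big]\to0 ,
\end{equation}
almost surely in cases (a) and (c), and in probability in case (b).
\end{theorem}

Condition \eqref{eq:mom} concerns $A_{ij}$ and not $\sqrt NA_{ij}$. For instance, both \eqref{eq:Lind} and \eqref{eq:mom} hold as soon as $|A_{ij}|\le\varepsilon_N$ for some $\varepsilon_N\to0$.

The memory coefficients can also be computed from the orbit.

\begin{proposition}\label{pro:emp}
Keep the hypotheses of Theorem \ref{thm:SE} that do not involve $D$. Suppose that $f_i^t$ is locally Lipschitz, and that its Jacobian has a Borel version $J_i^t$ with $J^t$ regular at time $t$. Assume $|J_i^t|\le L$ in cases (a), (b), and $|J_i^t(x)|\le L(h_i+|x|)^{k-1}$ in case (c).

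Let $S'$ equal $S$ up to changes of size $O(1/N)$ on the diagonal. In case (c), assume that $S'$ has entries $O(1/N)$ and a bounded number of distinct rows. Then the conclusion of Theorem \ref{thm:SE} holds for the orbit with $B^t=S'J^t(x^t)$.
\end{proposition}

\begin{remark}
The setting of \cite[Theorem 1]{JM13} is $A$ Gaussian and $f_i^t=g(\cdot,y_i,a,t)$ with $g$ Lipschitz. Take $h_i=1+|y_i|+|f_i^0|$. Test functions of order $p>2$ fall under (c) with $k=1$ and $P=2p-2$. Order two falls under (b), or under (c) if $h$ has slightly more than two moments. Regularity of the Jacobian is used implicitly in \cite{JM13}, when empirical Jacobians are passed to the limit.

Case (b) also covers the matrices of \cite{DK26}, whose norms are bounded in probability by \cite{Lat05}. Case (c) with $k=1$ requires neither the norm bound nor the nondegeneracy assumed in \cite{WZF24,Hac24}.
\end{remark}

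\begin{remark}
Singular covariances are allowed, so joint laws across time are included. Store $(x^1,\dots,x^t)$ in a state of larger dimension, and use $(f^0(0),f^1(x^1),\dots,f^t(x^t),0,\dots,0)$ as the nonlinearity at time $t$, with $D^1,\dots,D^t$ on the block subdiagonal.
\end{remark}

\subsection{Rates and sharpness}

Define the Lindeberg ratio $\delta=\delta_N$ by
\[
d_i^2=s_{ii}+\sum_j\E\big(A_{ij}^2\wedge A_{ij}^4\big),\qquad \delta^2=\frac1N+\av{d^2}.
\]
Splitting the expectations at $|A_{ij}|=\eta$ shows that \eqref{eq:Lind} is equivalent to $\delta\to0$. Let $\cC(L)$ be the class of $C^4$ functions whose partial derivatives of orders $0$ to $4$ are bounded by $L$.

\begin{theorem}\label{thm:rate}
There is $c=c(q)$ such that the following holds for all $N,t\ge1$ and $K,L\ge2$. Take an instance with $D^s=\E\nabla f^s(Z^s)$ and real functions $\psi_i\in\cC(1)$, and put
\[
\Delta_t=\av{\psi(x^t)-\E\psi(Z^t)}\,\one\{\|A\|_\op\le K\}.
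\]
\begin{itemize}
\item[(i)] If all $f_i^s\in\cC(L)$, then $\|\Delta_t\|_{L^2}\le(KL)^{ct}\,\delta$.
\item[(ii)] If the bound of order $0$ on $f_i^s$ is assumed only at the origin, then
\[
\|\Delta_t\|_{L^2}\le\big(KL\sigma\log(2+1/\delta)\big)^{ct}\sqrt\delta,\qquad \sigma=1+\max_{i,\,s\le t}|\Sigma_i^s|^{1/2}.
\]
\end{itemize}
\end{theorem}

By a Wigner matrix we mean $A_{ij}=\xi_{ij}/\sqrt N$, where $(\xi_{ij})_{i\le j}$ are independent copies of a fixed centered variable $\xi$ of variance one. If $\E\xi^4<\infty$, then $\delta=O(N^{-1/2})$ and $\PP(\|A\|_\op\le3)\to1$ \cite{BY88}. Part (i) then gives the error $C^tN^{-1/2}$. The power of $N$ is optimal, being that of the fluctuations at $t=1$. Part (ii) reaches $t$ of order $\log N/\log\log N$ when $\sigma$ stays bounded.

\begin{theorem}\label{thm:sharp}
In this statement, \eqref{eq:main} is understood in probability.
\begin{itemize}
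\item[(i)] Suppose $N^{-1}\sum_{i,j}s_{ij}^2\to0$. If \eqref{eq:main} holds for $q=t=1$, $f^0\equiv1$ and all families $\psi_i\in\cC(1)$, then \eqref{eq:Lind} holds.
\item[(ii)] For a Wigner matrix, \eqref{eq:main} holds for all $f,D,h,\psi$ permitted in Theorem \ref{thm:SE}(c) if and only if $\E|\xi|^b<\infty$ for every $b<4$.
\item[(iii)] Let $\xi=\pm1$ and $q=1$. There are a bounded initial condition, side information $y$ with bounded empirical moments of all orders, and fixed smooth functions $g^t$ of polynomial growth, with the following property. For $f_i^t=g^t(\cdot,y_i)$, state evolution gives $\Sigma_i^3\to105$, but the third iterate satisfies $\min_i|x_i^3|\to\infty$ in probability along odd $N$. This holds for both deterministic and empirical memory coefficients.
\end{itemize}
\end{theorem}

\section{AMP for rectangular and sparse spatially coupled matrices}\label{sec:SC}

Since $S$ may have zero blocks, a rectangular matrix $H\in\R^{m\times n}$ is handled through
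$A=\left(\begin{smallmatrix}0&H\\H^\sT&0\end{smallmatrix}\right)$.
We illustrate this on the reconstruction algorithm of \cite{DJM13}, which motivated \cite{JM13}.

Split the rows of $H$ into a fixed number of groups of size $m_0$, and the columns into a fixed number of groups of size $n_0$, with $m_0/n_0\to\alpha\in(0,\infty)$. Write $\gr(\cdot)$ for the group of an index. Let $H$ have independent centered entries with $\E H_{ij}^2=W_{\gr(i)\gr(j)}/m_0$, where $W$ is fixed and has no zero column.

We observe $y=H\theta+z$. In each column group, the empirical law of $\theta$ converges weakly to the law of a variable $X$. In each row group, the empirical second moment of $z$ converges to $\sigma_z^2>0$. Both vectors have bounded empirical moments of some order $P>2$.

Let $\eta_{t,c}$ be Lipschitz $C^1$ denoisers. Starting from $\mathsf M_c(1)=\operatorname{Var}X$, and with $X$ independent of $G$, put
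\begin{gather*}
V_a(t)=\sigma_z^2+\frac1\alpha\sum_cW_{ac}\mathsf M_c(t),\qquad \frac1{\tau_c(t)}=\sum_a\frac{W_{ac}}{V_a(t)},\\
\mathsf M_c(t+1)=\E\big[\eta_{t,c}(X+\tau_c(t)^{1/2}G)-X\big]^2 .
\end{gather*}
Extend $V,\tau,\eta$ from groups to indices. The algorithm starts from $\theta_j^1=\E X$ and $r^1=y-H\theta^1$, and iterates
\begin{gather*}
u^t=\theta^t+\tau(t)H^\sT\big(r^t/V(t)\big),\qquad \theta^{t+1}=\eta_t(u^t),\\
r_i^{t+1}=(y-H\theta^{t+1})_i+\frac{r_i^t}{V_i(t)}\sum_j(\E H_{ij}^2)\,\tau_j(t)\,\eta_{t,j}'(u_j^t).
\end{gather*}

\begin{corollary}
If $A$ satisfies \eqref{eq:Lind} and \eqref{eq:mom}, then for each $t$ and each column group $c$, almost surely,
\[
\frac1{n_0}\sum_{\gr(j)=c}(\theta_j^{t+1}-\theta_j)^2\to\mathsf M_c(t+1).
\]
\end{corollary}

\begin{proof}
Take $q=1$. On column indices let $f_j^0=\theta_j-\E X$ and $f_j^{2t}(x)=\theta_j-\eta_{t,j}(\theta_j+\tau_j(t)x)$. On row indices let $f_i^{2t-1}(x)=(x+z_i)/V_i(t)$. All other nonlinearities vanish.

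At time $2t-1$, the empirical memory coefficient of column $j$ equals $1/\tau_j(t)$. By induction, the orbit of Proposition \ref{pro:emp} therefore satisfies $x^{2t-1}=r^t-z$ on rows and $\theta+\tau(t)x^{2t}=u^t$ on columns. A second induction in \eqref{eq:SE} gives $\Sigma_i^{2t-1}\to V_i(t)-\sigma_z^2$ and $\Sigma_j^{2t}\to1/\tau_j(t)$. Apply case (c) with $k=1$, weights $1+|z_i|$ and $1+|\theta_j|$, and $\psi_j=(f_j^{2t})^2$ on group $c$.
\end{proof}

For example, let $H_{ij}$ take each of the values $\pm d^{-1/2}$ with probability $d\,W_{\gr(i)\gr(j)}/(2m_0)$, and be zero otherwise. The corollary applies whenever $d\to\infty$, however slowly. These matrices attain the same asymptotic mean square error as dense Gaussian ones, at a cost of $O(nd)$ operations per iteration.

\section{Proof of Theorems \ref{thm:SE} and \ref{thm:rate}}\label{sec:proof}

\subsection{Definitions and notations}

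We write \emph{w.h.p.} for ``with probability $1-O(N^{-3})$''. The conjugate exponent of $r$ is $r'$, and $\pi_M$ is the projection onto the centered ball of radius $M$.

For random arrays, $u\approx v$ means that $\av{1\wedge|u-v|}\to0$ in probability. An array $v$ is \emph{tight} if $\av{\one\{|v|>R_N\}}\to0$ in probability for every $R_N\to\infty$. It is \emph{UI} if $\av{|v|\one\{|v|>R_N\}}\to0$ in probability for every such sequence, and \emph{UI in mean} if this holds in expectation.

Multiplication by a tight array preserves $\approx$. If $u\approx v$ and $|u|^r,|v|^r$ are UI, then $\|u-v\|_r\to0$ in probability. If they are UI in mean, then $\E\|u-v\|_r^r\to0$.

The matrix $S$ is symmetric and substochastic, so it contracts every norm $\|\cdot\|_r$, $1\le r\le\infty$. We have $d_i^2\le2$ and
\begin{equation}\label{eq:d}
\sum_js_{ij}^2\le2d_i^2,\qquad \sum_j\E\big(A_{ij}^2\wedge|A_{ij}|^3\big)\le d_i,\qquad (S^\ell)_{ii}\le2d_i^2\quad(\ell\ge1).
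\end{equation}
The first bound follows by splitting $s_{ij}$ at $|A_{ij}|=1$, and the second by Cauchy--Schwarz. The third is immediate for $\ell=1$. For $\ell\ge2$ it follows from the first and $\|S\|_\op\le1$.

For a symmetric matrix $M$, let $M^{(i)}$ be $M$ with row and column $i$ set to zero. The \emph{cavity iteration} \cite{CT21} is
\[
w_i^0(M)=0,\qquad m_i^t(M)=f_i^t(w_i^t(M)),\qquad w_i^{t+1}(M)=\sum_{j\ne i}M_{ij}\,m_j^t(M^{(i)}).
\]
We abbreviate $w^t=w^t(A)$ and $m^t=m^t(A)$, and set $m^{-1}=0$.

\subsection{Main technical lemmas}

The first lemma says that the cavity iteration follows state evolution and nearly solves \eqref{eq:AMP}.

\begin{lemma}\label{lem:cavity}
Let $f_i^s\in\cC(L)$ with $L\ge2$, and let $D^s=\E\nabla f^s(Z^s)$. Then the following hold with $C_t=L^{c(t+1)}$, $c=c(q)$.
\begin{itemize}
\item[(a)] For real $\varphi_i\in\cC(1)$, the array $X=\varphi(w^t)-\E\varphi(Z^t)$ satisfies $\E\av X^2+\E\|SX\|_2^2\le C_t\delta^2$.
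\item[(b)] $\big|\E\|w^t\|_2^2-\E\|Z^t\|_2^2\big|\le C_t\delta$.
\item[(c)] The residual $R^t=Am^t-B^tm^{t-1}-w^{t+1}$ satisfies $\E\|R^t\|_2^2\le C_t\delta^2$.
\end{itemize}
\end{lemma}

The second lemma is our substitute for a bound on $\|A\|_\op$.

\begin{lemma}\label{lem:cont}
\begin{itemize}
\item[(a)] Under \eqref{eq:Lind}, w.h.p.\ all $v$ with $\|v\|_\infty\le1$ satisfy $\av{1\wedge|Av|}\le C(\|v\|_1^{1/2}+\delta^{1/4})$.
\item[(b)] Under \eqref{eq:mom}, for each $r>2$ there is $C$ such that w.h.p.\ $\|Av\|_{r'}\le C\|v\|_r$ for all $v$.
\end{itemize}
\end{lemma}

The third lemma prevents the orbit from concentrating on a few coordinates.

\begin{lemma}\label{lem:mom}
In case (c), for each $t\le T$ and $b<P$ there is $C$ such that $\|x^t\|_b\le C$ w.h.p. The same holds for the orbit of Proposition \ref{pro:emp}.
\end{lemma}

\subsubsection{Proof of Theorem \ref{thm:SE}}

Put $k=0$ and $h=1$ in case (a), and $k=1$ in case (b). Call an exponent $b\ge0$ \emph{allowed} if $b\le2$ in cases (a), (b), or if $b<P$ in case (c). Let $r=2$ in cases (a), (b). In case (c), fix $r>2$ with $kr<P$.

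\medskip\noindent\emph{Step 1: Smoothing.}
Let $\chi_\rho$ be a standard mollifier supported in the open ball of radius $\rho$, and take $\rho=1/\log(1/\delta)$. For any family $\varphi$, set
\[
\tphi_i=(\pi_{1/\rho}\circ\varphi_i)*\chi_\rho\in\cC(C\rho^{-5}).
\]
This operation preserves growth bounds up to a constant. Let $\tSigma^t,\tZ^t$ be the state evolution of $\tf$, with $\tD^t=\E\nabla\tf^t(\tZ^t)$ and $\tB^t=S\tD^t$.

In this proof $w^t$, $m^t$ and $R^t$ refer to the cavity iteration of $\tf$. For test functions in $\cC(\rho^{-C})$, all errors in Lemma \ref{lem:cavity} are $O(\rho^{-C'}\delta)$, which tends to zero.

We have $\tr\Sigma^{t+1}\le C\,S(h^2+\tr\Sigma^t)^k$, and likewise for $\tSigma$. Since $S$ contracts all the norms, it preserves moment bounds and uniform integrability. By induction,
\begin{equation}\label{eq:UIZ}
(h+|Z^t|+|\tZ^t|)^b\ \text{ is UI in mean for every allowed } b.
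\end{equation}

\noindent\emph{Step 2: The two state evolutions agree.}
In Steps 2 and 3, $\varphi$ is regular at time $t$ and $|\varphi_i(x)|\le C(h_i+|x|)^{b_0}$ for some $b_0$. If $|x-x'|+\rho<\eta$ and $|\varphi_i(x)|\le1/\rho$, then
\begin{equation}\label{eq:osc}
1\wedge|\tphi_i(x')-\varphi_i(x)|\le\omega_\eta\varphi_i(x)\wedge\omega_\eta\varphi_i(x').
\end{equation}
Hence $\tZ^t\approx Z^t$ implies $\tphi(\tZ^t)\approx\varphi(Z^t)$. We claim that
\begin{equation}\label{eq:ZZ}
\E\|\tZ^t-Z^t\|_2^2\to0,\qquad \E\|\tf^t(\tZ^t)-f^t(Z^t)\|_2^2\to0 .
\end{equation}
The first limit is trivial at $t=0$. At any time it implies the second, by \eqref{eq:osc} and \eqref{eq:UIZ}. The second gives $\|\tSigma^{t+1}-\Sigma^{t+1}\|_1\to0$. This yields the first limit at time $t+1$, because $\|\tSigma^{1/2}-\Sigma^{1/2}\|_\op^2\le\|\tSigma-\Sigma\|_\op$ for positive semidefinite matrices.

\medskip\noindent\emph{Step 3: Rough functions of the cavity iteration.}
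For fixed $\eta$, the smooth function $(\omega_{2\eta}\varphi_i)*\chi_\eta$ lies between $\omega_\eta\varphi_i$ and $\omega_{3\eta}\varphi_i$. Lemma \ref{lem:cavity}(a) and \eqref{eq:ZZ} give
\[
\limsup_N\av{\E\,\omega_\eta\varphi(w^t)}\le\limsup_N\av{\E\,\omega_{3\eta}\varphi(Z^t)},
\]
and the right side vanishes as $\eta\to0$. The array $w^t$ is tight by Lemma \ref{lem:cavity}(b). So \eqref{eq:osc} shows that, for any random array $u$,
\begin{equation}\label{eq:map}
u\approx w^t\quad\Longrightarrow\quad\varphi(u)\approx\tphi(w^t).
\end{equation}

Next let $b\ge1$, and take a smooth $g_R$ with $|z|^b\one\{|z|>2R\}\le g_R(z)\le|z|^b\one\{|z|>R\}$. Apply Lemma \ref{lem:cavity}(a) to $g_R\circ\tphi$, use \eqref{eq:UIZ}, and let $R\to\infty$. This shows that $|\tphi(w^t)|^b$ is UI in mean whenever $bb_0$ is allowed. In particular $|m^t|^r$ is UI.

Similarly $|w^t|^2$ is UI in mean. To see this, take $b=2$ and combine Lemma \ref{lem:cavity}(b) with part (a) for the compactly supported function $|z|^2-g_R(z)$.

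\medskip\noindent\emph{Step 4: The memory terms agree.}
The matrices $\tD^t$ need not be close to $D^t$. They are close, however, in the directions that matter. Gaussian integration by parts gives
\begin{align*}
(\tD^t-D^t)(\tSigma^t)^{1/2}={}&\E\big[(\tf^t(\tZ^t)-f^t(Z^t))G^\sT\big]+\big(\E[f^t(Z^t)G^\sT]-D^t(\Sigma^t)^{1/2}\big)\\
&+D^t\big((\Sigma^t)^{1/2}-(\tSigma^t)^{1/2}\big).
\end{align*}
Each term tends to zero in $\|\cdot\|_2$, by \eqref{eq:ZZ} and \eqref{eq:Stein}. When $k>1$, the last term also uses H\"older's inequality and $P=\infty$.

For $t\ge1$ let $Q=S\,\E[m^{t-1}(m^{t-1})^\sT]$. Lemma \ref{lem:cavity}(a) gives $\|Q-\tSigma^t\|_2\le\rho^{-C}\delta$, and we have $\|\tD^t-D^t\|_4\le\rho^{-C}$. By Jensen's inequality and the symmetry of $S$,
\begin{align}
\E\|(\tB^t-B^t)m^{t-1}\|_2^2&\le\frac1N\sum_{i,j}s_{ij}\,\E|(\tD_j^t-D_j^t)m_i^{t-1}|^2
=\av{\tr[(\tD^t-D^t)Q(\tD^t-D^t)^\sT]}\notag\\
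&\le\|(\tD^t-D^t)(\tSigma^t)^{1/2}\|_2^2+\rho^{-C}\delta\to0 .\label{eq:ons}
\end{align}

\noindent\emph{Step 5: Comparison with the orbit.}
To obtain almost sure convergence, we drive the orbit by a conditioned matrix. In cases (a), (c), let $\hA$ have the law of $A$ conditioned on an event of probability at least $N^{-2}$. Apply Lemma \ref{lem:marton} to the independent blocks $(A_{ij})_{j\ge i}$. It gives a coupling and a random set $I$, with $\E|I|\le\sqrt{N\log N}$, such that $\hA_{ij}=A_{ij}$ for $i,j\notin I$. In case (b) let $\hA=A$ and $I=\emptyset$.

Let $x^t$ be the orbit driven by $\hA$, while $w^t$ is still built from $A$. The events of Lemmas \ref{lem:cont} and \ref{lem:mom} hold for $\hA$ with probability $1-O(1/N)$.

Call $v$ \emph{controlled} if $\|v\|_\infty\le C$ in case (a), or if $|v|^r$ is UI in cases (b), (c). By Lemma \ref{lem:cont}, or by the norm bound in case (b),
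\begin{equation}\label{eq:cont}
v\approx0\text{ and }v\text{ controlled}\quad\Longrightarrow\quad Av\approx0\ \text{ and }\ \hA v\approx0 .
\end{equation}

We prove by induction that $x^t\approx w^t$ and that, in cases (b), (c), $|x^t|^b$ is UI for all allowed $b$. This is clear at $t=0$. Assume it up to time $t$. By Step 3, the arrays $v^s=f^s(x^s)-m^s$, $s\le t$, are controlled and satisfy $v^s\approx0$. With $v^{-1}=0$,
\begin{equation}\label{eq:diff}
x^{t+1}-w^{t+1}=\hA v^t+(\hA-A)m^t-B^tv^{t-1}+(\tB^t-B^t)m^{t-1}+R^t .
\end{equation}
The first term is $\approx0$ by \eqref{eq:cont}. So is the second, since outside $I$ it equals $(\hA-A)(\one_Im^t)$. The third is $\approx0$ because $B^t$ is tight. The last two are handled by \eqref{eq:ons} and Lemma \ref{lem:cavity}(c). Hence $x^{t+1}\approx w^{t+1}$.

In case (b), every term of \eqref{eq:diff} tends to zero in $\|\cdot\|_2$ in probability, so $|x^{t+1}|^2$ is UI along with $|w^{t+1}|^2$. In case (c), uniform integrability follows from Lemma \ref{lem:mom}.

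\medskip\noindent\emph{Step 6: Conclusion.}
By \eqref{eq:map} and uniform integrability, $\|\psi(x^t)-\tilde\psi(w^t)\|_1\to0$ in probability. By Step 2, $\E\|\psi(Z^t)-\tilde\psi(\tZ^t)\|_1\to0$. Lemma \ref{lem:cavity}(a) now gives, in probability,
\begin{equation}\label{eq:local}
\av{\psi(x^t)-\E\psi(Z^t)}\to0,\qquad\big\|S\big(\psi(x^t)-\E\psi(Z^t)\big)\big\|_1\to0 .
\end{equation}
This proves case (b).

In cases (a), (c), let $\Omega_N$ be the event that the left side of \eqref{eq:main} exceeds a fixed $\eta>0$ in absolute value. If $\PP(\Omega_N)\ge N^{-2}$ along a subsequence, conditioning on $\Omega_N$ contradicts \eqref{eq:local}. Thus $\sum_N\PP(\Omega_N)<\infty$, and the Borel--Cantelli lemma applies. \qed

\subsubsection{Proof of Proposition \ref{pro:emp}}

Set $D^t=\E J^t(Z^t)$. If $k>1$, add $\sum_{t\le T}|\Sigma^t|^{1/2}$ to $h$, so that $|D^t|\le Ch^{k-1}$. Integration by parts gives
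\[
\E[(f^t*\chi_\rho)(Z^t)G^\sT]=\E[(J^t*\chi_\rho)(Z^t)](\Sigma^t)^{1/2}.
\]
By regularity and \eqref{eq:UIZ}, removing the convolutions changes each side by $o(1)$ in $\|\cdot\|_2$. Hence \eqref{eq:Stein} holds.

Now repeat Steps 5 and 6. Equation \eqref{eq:diff} acquires the extra term $(SD^t-S'J^t(x^t))f^{t-1}(x^{t-1})$. The induction hypothesis gives \eqref{eq:local} at time $t$ for the entries of $J^t$, so the coefficient tends to zero in $\|\cdot\|_1$. The extra term is therefore $\approx0$. In case (b) the coefficient is also bounded, so the term tends to zero in $\|\cdot\|_2$. \qed

\subsubsection{Proof of Theorem \ref{thm:rate}}

(i) Let $w$ be the cavity iteration of $f$. On $\{\|A\|_\op\le K\}$,
\begin{equation}\label{eq:gron}
\|x^{s+1}-w^{s+1}\|_2\le qKL\|x^s-w^s\|_2+q^2L^2\|x^{s-1}-w^{s-1}\|_2+\|R^s\|_2 .
\end{equation}
Iterate this bound and apply Lemma \ref{lem:cavity}(a),(c).

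(ii) Let $M=c\sigma\log(2+1/\delta)$ with $c$ large. Let $0\le\vartheta\le1$ be smooth, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. Put $\tf=f\,\vartheta(\cdot/M)\in\cC(cLM)$, and let $w$, $\tSigma$, $\tD$ refer to $\tf$. Write $\Theta$ for any quantity bounded by $(LM)^{ct}$.

Gaussian tails give $\E[(1+|Z_i^s|)^2\one\{|Z_i^s|>M/2\}]\le c\sigma^2\delta$. Together with \eqref{eq:interp}, this yields
\[
\|\tSigma^{s+1}-\Sigma^{s+1}\|_\infty\le c(LM)^2\big(\|\tSigma^s-\Sigma^s\|_\infty+\delta\big).
\]
Hence $\|\tSigma^s-\Sigma^s\|_\infty\le\Theta\delta$ for $s\le t$. The same two estimates give $\|\tD^s-D^s\|_\infty\le\Theta\delta$.

Lemma \ref{lem:cavity}(b), and part (a) for the function $|z|^2\vartheta(2z/M)$, give $\E\av{|w^s|^2\one\{|w^s|>M\}}\le\Theta\delta$. Therefore $\E\|f^s(w^s)-\tf^s(w^s)\|_2^2\le\Theta\delta$. So, on $\{\|A\|_\op\le K\}$, $w$ solves the recursion for $(f,D)$ up to a residual of mean square at most $K^2\Theta\delta$. Use this residual in \eqref{eq:gron}, and conclude by Lemma \ref{lem:cavity}(a) and \eqref{eq:interp}. \qed

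\subsection{Proof of Lemma \ref{lem:cavity}}

Here $C$ denotes quantities bounded by $L^{c}$, independently of $t$. Let $\Lambda=qL$, which bounds each $f_i^s$ and its Lipschitz constant. Put $\Gamma=\Lambda^{2t}(I+S+\dots+S^t)$. By \eqref{eq:d},
\begin{equation}\label{eq:Gamma}
\|\Gamma\|_\op\le C_t,\qquad\sum_js_{ij}\Gamma_{ij}\le C_td_i^2,\qquad \sum_js_{ij}\Gamma_{ij}^{1/2}\le C_td_i .
\end{equation}

\subsubsection{Deleting entries}

For a set $F$ of unordered pairs, let $A_F$ be $A$ with the entries in $F$ set to zero, and let $\nu^F_j=\sum_{l:\{j,l\}\in F}s_{jl}$. Let $F_j$ be the set of all pairs containing $j$, so that $A^{(j)}=A_{F_j}$.

The difference $w_j^{s+1}(A_F)-w_j^{s+1}(A_{F\cup F'})$ is a linear form in row $j$ of $A$, whose coefficients are independent of that row. Its second moment is thus at most
\[
\Lambda^2\nu_j^{F'}+\Lambda^2\sum_{l\neq j}s_{jl}\,\E\big|w_l^s(A_{F\cup F_j})-w_l^s(A_{F\cup F_j\cup F'})\big|^2 .
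\]
Induction on $s$, simultaneously for all $F$, gives
\[
\E|w_j^s(A_F)-w_j^s(A_{F\cup F'})|^2\le\Lambda^{2s}\sum_{\ell<s}(S^\ell\nu^{F'})_j .
\]
The right side is additive in $F'$, and $\nu^{F_i}\le(I+S)\one_{\{i\}}$. So for $s\le t$, any $F$, and any disjoint subsets $F'_1,F'_2,\dots$ of $F_i$,
\begin{equation}\label{eq:del}
\sum_a\E\big|w_j^s(A_F)-w_j^s(A_{F\cup F_a'})\big|^2\le2\Gamma_{ij}.
\end{equation}

\subsubsection{Parts (a) and (b)}

For $t\ge1$ let
\[
\hat\Sigma_i^t=\sum_{j\ne i}s_{ij}\,m_j^{t-1}(A^{(i)})\,m_j^{t-1}(A^{(i)})^\sT,\qquad e_i^t=\|\hat\Sigma_i^t-\Sigma_i^t\|_{L^2},
\]
and let $e^0=0$. Write $\E_i$ for expectation over row $i$. Assume only that the derivatives of $\varphi_i$ of orders $0$ to $3$ are bounded by $1$.

Given $A^{(i)}$, the vector $w_i^t$ is a sum of independent centered terms with total covariance $\hat\Sigma_i^t$. Lemma \ref{lem:clt} and \eqref{eq:d} give $\|\E_iX_i\|_{L^2}\le C(d_i+e_i^t)$.

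The operators $\Pi_i=1-\E_i$ are commuting orthogonal projections of $L^2$. For $l\ne j$, $\Pi_l$ annihilates $\varphi_j(w_j^t(A^{(l)}))$. So \eqref{eq:del} gives $\|\Pi_lX_j\|_{L^2}^2\le C\Gamma_{jl}$, and
\[
\big|\E[\Pi_jX_j\cdot\Pi_lX_l]\big|=\big|\E[\Pi_j\Pi_lX_j\cdot\Pi_l\Pi_jX_l]\big|\le C\Gamma_{jl}.
\]
This also holds for $j=l$, since $\Gamma_{jj}\ge1$. Writing $X_j=\Pi_jX_j+\E_jX_j$, we obtain for deterministic weights $\gamma_j\ge0$
\begin{equation}\label{eq:avg}
\Big\|\sum_j\gamma_jX_j\Big\|_{L^2}\le C_t\Big(\sum_j\gamma_j^2\Big)^{1/2}+C\sum_j\gamma_j(d_j+e_j^t).
\end{equation}
Take $\gamma_j=s_{ij}$, drop the term $j=i$, and replace $A$ by $A^{(i)}$ using \eqref{eq:del} and \eqref{eq:Gamma}. This gives
\begin{equation}\label{eq:row}
\Big\|\sum_{j\ne i}s_{ij}\varphi_j(w_j^t(A^{(i)}))-\sum_js_{ij}\E\varphi_j(Z_j^t)\Big\|_{L^2}\le C_td_i+C\big(S(d+e^t)\big)_i .
\end{equation}
Applied to the entries of $f^t(f^t)^\sT$, this yields $\|e^{t+1}\|_2\le C_t\delta+C\|e^t\|_2$. Hence $\|e^t\|_2\le C_t\delta$, after increasing $c$.

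Part (a) follows from \eqref{eq:avg} with $\gamma_j=1/N$ and with $\gamma_j=s_{ij}$. Part (b) follows from $\E|w_i^t|^2=\E\tr\hat\Sigma_i^t$.

\subsubsection{Part (c)}

We have $R_i^0=A_{ii}m_i^0$, which has the required size. Let $t\ge1$ and fix $i$. All sums below run over indices different from $i$. Let $A^{ij}$ be $A$ with the single pair $\{i,j\}$ deleted. Then
\begin{equation}\label{eq:R}
R_i^t=A_{ii}m_i^t+\sum_jA_{ij}Y_j+\Big[\sum_jA_{ij}\big(m_j^t(A)-m_j^t(A^{ij})\big)-B_i^tm_i^{t-1}\Big],
\end{equation}
where $Y_j=m_j^t(A^{ij})-m_j^t(A^{(i)})$. The first term has $L^2$ norm at most $Cd_i$.

\medskip\noindent\emph{The second term.}
Note that $Y_j$ does not depend on $A_{ij}$. For $l\ne j$, let $Y_j^l$ be the value of $Y_j$ when $A_{il}$ is set to zero. Then
\[
\E\big[A_{ij}A_{il}\,Y_j^\sT Y_l\big]=\E\big[A_{ij}A_{il}\,(Y_j-Y_j^l)^\sT(Y_l-Y_l^j)\big].
\]
Indeed, in each term of the difference, one of $A_{ij},A_{il}$ is independent of all the other factors. The right side is at most
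$\frac12\big(s_{ij}\E|Y_j-Y_j^l|^2+s_{il}\E|Y_l-Y_l^j|^2\big)$.
Apply \eqref{eq:del} with $F=\{\{i,j\}\}$, once to the set $F_i$ and once to the singletons $\{\{i,l\}\}$. We get
\[
\E\Big|\sum_jA_{ij}Y_j\Big|^2\le\sum_js_{ij}\Big(\E|Y_j|^2+\sum_{l\ne j}\E|Y_j-Y_j^l|^2\Big)\le C\sum_js_{ij}\Gamma_{ij}\le C_td_i^2 .
\]

\noindent\emph{The third term.}
By the definition of the cavity iteration,
\[
w_j^t(A)=w_j^t(A^{ij})+A_{ij}m_i^{t-1}(A^{(j)}),\qquad |w_i^{t-1}(A)-w_i^{t-1}(A^{ij})|\le\Lambda|A_{ij}| .
\]
Put $a_j=A_{ij}^2\one\{|A_{ij}|\le1\}$, $b_j=|A_{ij}|\wedge|A_{ij}|^3$, $J_j=\nabla f_j^t(w_j^t(A^{(i)}))$ and
\[
\zeta_j=1\wedge\big(|w_j^t(A^{ij})-w_j^t(A^{(i)})|+|w_i^{t-1}(A^{ij})-w_i^{t-1}(A^{(j)})|\big).
\]
Use Taylor's formula when $|A_{ij}|\le1$, and the boundedness of $f$ otherwise. This gives
\begin{equation}\label{eq:taylor}
\big|A_{ij}\big(m_j^t(A)-m_j^t(A^{ij})\big)-a_jJ_jm_i^{t-1}\big|\le C(b_j+a_j\zeta_j).
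\end{equation}

The $b_j$ are independent, with $\sum_j\E b_j\le d_i$ and $\sum_j\E b_j^2\le d_i^2$. Hence $\|\sum_jb_j\|_{L^2}\le2d_i$.

The sum $V=\sum_ja_j$ has mean at most $1$ and variance at most $d_i^2$, so $\E[V^2\one\{V>2\}]\le4d_i^2$. Also, $\zeta_j$ is independent of $a_j$, and $\E\zeta_j^2\le8\Gamma_{ij}$ by \eqref{eq:del}. By Cauchy--Schwarz,
\[
\E\Big(\sum_ja_j\zeta_j\Big)^2\le2\sum_j\E[a_j\zeta_j^2]+\E[V^2\one\{V>2\}]\le C_td_i^2 .
\]

Finally, the $J_j$ are independent of row $i$, and $\sum_j|\E a_j-s_{ij}|\le d_i^2$. Thus $\|\sum_j(a_j-s_{ij})J_j\|_{L^2}\le Cd_i$. The remaining difference $\sum_js_{ij}J_j-B_i^t$ is bounded by \eqref{eq:row}, applied to the entries of $\nabla f^t$.

Since $|m_i^{t-1}|\le\Lambda$, equations \eqref{eq:R} and \eqref{eq:taylor} now give
$\|R_i^t\|_{L^2}\le C_td_i+C(S(d+e^t))_i$.
Squaring and averaging over $i$ proves (c). \qed

\subsection{Proof of Lemma \ref{lem:cont}}

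It suffices to treat scalar arrays. For $u,v\in\{0,\pm1\}^N$, write $u^\sT Av=\sum_{i\le j}c_{ij}A_{ij}$. For every symmetric matrix $(\beta_{ij})$ with nonnegative entries,
\begin{equation}\label{eq:coef}
|c_{ij}|\le2,\qquad\sum_{i\le j}c_{ij}^2\beta_{ij}\le2\sum_{j:\,v_j\ne0}\ \sum_i\beta_{ij}.
\end{equation}
A general array decomposes into such sign arrays:
\begin{equation}\label{eq:cake}
v=\int_0^\infty\operatorname{sign}(v)\one\{|v|>z\}\,dz .
\end{equation}

(a) Let $\tau=\delta^{1/4}$, which is at most $1$ for large $N$. Write $A=A'+A''+A'''$, where $A'_{ij}=A_{ij}\one\{|A_{ij}|>\tau\}$ and $A''=-\E A'$.

The expected number of nonzero entries of $A'$ is at most $N\delta^2/\tau^4=N\delta$, and $N\delta\ge\sqrt N$. By Chernoff's bound, w.h.p.\ $A'$ has at most $6N\delta$ nonzero rows. Next, $\sum_{i,j}|A''_{ij}|\le N\delta^2/\tau^3$, so $\|A''v\|_1\le\delta$ when $\|v\|_\infty\le1$.

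The entries of $A'''$ are centered, bounded by $2\tau$, and have variances at most $s_{ij}$. Apply Bernstein's inequality with \eqref{eq:coef}, and a union bound over the $9^N$ pairs $(u,v)$. W.h.p., all $v\in\{0,\pm1\}^N$ then satisfy
\[
\|A'''v\|_1=N^{-1}\max_uu^\sT A'''v\le C(\|v\|_1^{1/2}+\tau).
\]
By \eqref{eq:cake} and Jensen's inequality, this extends to $v\in[-1,1]^N$.

(b) Let $U_i=1+\sum_jA_{ij}^2$. We first show that $\|U\|_b\le C_b$ w.h.p., for each $b\geq 2$. The variables $U_i'=\sum_{j\ge i}A_{ij}^2$ are independent. By Rosenthal's inequality and \eqref{eq:mom}, $\av{\E(U')^b}$ is bounded for every $b$. Rosenthal's inequality with exponent $6$ then gives
\[
\PP\big(\av{(U')^b}>\av{\E(U')^b}+1\big)=O(N^{-3}).
\]
The sums over $j<i$ are treated in the same way.

The elementary inequality $e^{x-x^2/2}\le1+x+x^2/2$ implies $\E\exp\{X-(X^2+\E X^2)/2\}\le1$ for centered $X$, as in \cite{BT08}. Together with \eqref{eq:coef}, it shows that for fixed $u,v\in\{0,\pm1\}^N$ and $\lambda,y>0$, with probability at least $1-e^{-y}$,
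\[
u^\sT Av\le\frac y\lambda+\lambda\sum_{j:\,v_j\ne0}U_j .
\]
Let the supports of $u,v$ have sizes $a\ge a'\ge1$. Choose $y=10a\log(eN/a)$ and $\lambda=\sqrt{y/a'}$. For given $a$ there are at most $(eN/a)^{4a}$ such pairs. Since $a\log(eN/a)$ increases on $[1,N]$, the total failure probability is at most $\sum_a(eN/a)^{-6a}\le N^{-5}$.

Fix $\eta>0$ with $r(1/2-\eta)>1$. H\"older's inequality gives $\sum_{v_j\ne0}U_j\le a'(N/a')^\eta\|U\|_{1/\eta}$. Hence w.h.p.
\[
N^{-1}u^\sT Av\le C\,\av{|u|}^{1/2-\eta}\av{|v|}^{1/2-\eta}\qquad\text{for all }u,v\in\{0,\pm1\}^N,
\]
where the restriction $a\ge a'$ has been removed by symmetry. For a general array $u$, Markov's inequality gives $\int_0^\infty\av{\one\{|u|>z\}}^{1/2-\eta}dz\le C\|u\|_r$. By \eqref{eq:cake}, $N^{-1}u^\sT Av\le C\|u\|_r\|v\|_r$ for all $u,v$. Duality completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:mom}}

We first treat deterministic coefficients. If $k>1$, replace $h$ by $h+Sh^{k-1}$. Then $|B^s|\le Lh^{k-1}$ for every $k\ge1$.

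The claim is trivial at time $0$. Assume it up to time $t$, and fix $b<P$. Put
\[
\ell=2k-1,\qquad\kappa=1+(\ell-1)(t+1),
\]
and choose $Q<P$ with $Q>\kappa\max(b,2)$. This is possible because $\kappa=1$ if $k=1$, and $P=\infty$ otherwise.

For $r>2$ let $\theta=r'/r$ and $\eta=1/r'-\theta^{t+1}/r>0$. Then $\eta\to0$ as $r\downarrow2$. Fix $r$ so close to $2$ that
\[
\ell r\le Q,\qquad b(\kappa/Q+\eta)<1 .
\]
Let $H=h+\sum_{s\le t}|x^s|$. W.h.p., $\|H\|_Q\le C$ and the bound of Lemma \ref{lem:cont}(b) holds. Call this event $\mathcal E$.

\subsubsection{Deleting a set of indices}

Let $I\subseteq[N]$ have size $a\ge1$, and set $\varepsilon=a/N$ and $M=\varepsilon^{-1/Q}$. Constants below do not depend on $I$ or $a$. Starting from $y^0=0$ and $n^{-1}=0$, define
\begin{equation}\label{eq:y}
n_i^s=\one\{i\notin I,\ h_i\le M\}\,f_i^s(\pi_My_i^s),\qquad y^{s+1}=An^s-B^sn^{s-1}.
\end{equation}
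We compare $y$ with $x$ on $\mathcal E$, simultaneously for all $I$. The set $I^+=I\cup\{i:H_i>M\}$ has size at most $C\varepsilon N$. For $s\le t$, the array $g^s=h^{k-1}|f^s(x^s)-n^s|$ satisfies
\[
g^s\le C(H+M)^\ell\ \text{ on }I^+,\qquad g^s\le CM^\ell\Big(1\wedge\frac{|x^s-y^s|}M\Big)\ \text{ outside }I^+ .
\]
Put $e_s=\|x^s-y^s\|_{r'}/M$. H\"older's inequality on $I^+$, and the bound $(1\wedge z)^r\le z^{r'}$ outside it, give
$\|g^s\|_r\le CM^\ell(\varepsilon^{1/r}+e_s^\theta)$.
Subtracting the two recursions and using Lemma \ref{lem:cont}(b), we get
\begin{equation}\label{eq:erec}
e_{s+1}\le CM^{\ell-1}\big(\varepsilon^{1/r}+e_s^\theta+e_{s-1}^\theta\big),\qquad e_0=e_{-1}=0 .
\end{equation}
By induction, $e_s\le CM^{(\ell-1)s}\varepsilon^{\theta^s/r}$. In particular $\|x^{t+1}-y^{t+1}\|_{r'}\le CM^\kappa\varepsilon^{\theta^{t+1}/r}$. Markov's inequality gives
\begin{equation}\label{eq:few1}
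\#\big\{i:|x_i^{t+1}-y_i^{t+1}|>CM^\kappa\varepsilon^{-\eta}\big\}\le a/3 .
\end{equation}

\subsubsection{A union bound over the deleted set}

For fixed $I$, the array $n^t$ depends only on $(A_{jl})_{j,l\notin I}$ and is bounded by $CM^k$. For $i\in I$ we have $y_i^{t+1}=\sum_{j\notin I}A_{ij}n_j^t$. These variables are conditionally independent given $(A_{jl})_{j,l\notin I}$. By Rosenthal's inequality with exponent $\beta\ge2$, conditionally,
\[
\PP\big(|y_i^{t+1}|>\lambda M^k\big)\le C\mu_i\lambda^{-\beta},\qquad\mu_i=1+\sum_j\E|A_{ij}|^\beta .
\]
By \eqref{eq:mom}, $\sum_i\mu_i\le CN$.

Let $a'=\lceil a/2\rceil$. The probability that some $I$ of size $a$ contains $a'$ indices with $|y_i^{t+1}|>\lambda M^k$ is at most
\[
\binom N{a-a'}\frac{(CN\lambda^{-\beta})^{a'}}{a'!}\le\big(C\varepsilon^{-2}\lambda^{-\beta}\big)^{a'} .
\]
Take $\beta\ge10/\eta$ and $\lambda=C'\varepsilon^{-\eta}$ with $C'$ large. The bound is then at most $(\varepsilon/e)^{4a}\le N^{-4}$. Summing over $a$, we find that w.h.p.\ every nonempty $I$ satisfies
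\begin{equation}\label{eq:few2}
\#\big\{i\in I:|y_i^{t+1}|>C'M^k\varepsilon^{-\eta}\big\}<a/2 .
\end{equation}

Now let $I$ consist of the $a$ indices where $|x^{t+1}|$ is largest. Some index of $I$ belongs to neither of the sets in \eqref{eq:few1} and \eqref{eq:few2}. Since $k\le\kappa$, the $a$-th largest value of $|x^{t+1}|$ is at most $C(N/a)^{\kappa/Q+\eta}$. This holds for all $a$, so
\[
\|x^{t+1}\|_b^b\le\frac CN\sum_{a=1}^N(N/a)^{b(\kappa/Q+\eta)}\le C .
\]

It remains to treat the orbit of Proposition \ref{pro:emp}. There $B^0,\dots,B^t$ are described by a bounded number of random scalars. By the induction hypothesis, these are bounded by a constant w.h.p. In \eqref{eq:y}, replace them by the nearest points of a grid of mesh $\varepsilon$. This adds at most $C\varepsilon M^{k-1}$ to the right side of \eqref{eq:erec}, which is dominated by its first term. The union bound now also runs over at most $(C/\varepsilon)^C$ grid points, a factor that is absorbed by increasing $\beta$ and $C'$. \qed

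\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{Necessity of Lindeberg's condition}

Here $x_i^1=\sum_jA_{ij}$ and $\Sigma_i^1=\sum_js_{ij}\le1$. Let $\phi_{ij}$ be the characteristic function of $A_{ij}$ at $1$, and let $\phi_i=\prod_j\phi_{ij}$. Since $|\phi_{ij}-1|\le s_{ij}/2$,
\[
\Big|\phi_i-\exp\sum_j(\phi_{ij}-1)\Big|\le\sum_js_{ij}^2 .
\]
The exponential has modulus $\exp(-\Sigma_i^1/2+\gamma_i)$, where
\[
\gamma_i=\sum_j\E\big(\cos A_{ij}-1+A_{ij}^2/2\big)\ge c\sum_j\E\big(A_{ij}^2\wedge A_{ij}^4\big).
\]
Take $\psi_i(x)=\cos(x-\arg\phi_i)$. Then $\E\psi_i(x_i^1)=|\phi_i|$ and $\E\psi_i(Z_i^1)\le\exp(-\Sigma_i^1/2)$. Taking expectations in \eqref{eq:main} gives $e^{-1/2}\av\gamma\le o(1)$, which implies \eqref{eq:Lind}.

\subsection{The moment threshold for Wigner matrices}

\emph{Sufficiency.} We modify the entries on a rare event, keeping their first two moments. For $M=N^{1/2+\eta}$, put $\mu=\E[\xi\one\{|\xi|>M\}]$ and $\nu=\E[\xi^2\one\{|\xi|>M\}]$.

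For fixed $\eta>0$ we have $N^2\nu/M^2\le N^2M^{-b}\E|\xi|^b$, which tends to zero if $b<4$ is close to $4$. We can therefore choose $\eta=\eta_N\to0$ such that $N^2\nu/M^2\to0$.

Since $M|\mu|\le\nu$ and $\mu^2\le\nu$, for large $N$ there is a variable $\zeta\in\{0,\pm M\}$, independent of $\xi$, with $\E\zeta=\mu$ and $\E\zeta^2=\nu+2\mu^2$. Then $\xi'=\xi\one\{|\xi|\le M\}+\zeta$ has mean $0$ and variance $1$. Moreover
\[
\PP(\xi'\ne\xi)\le4\nu/M^2=o(N^{-2}),\qquad|\xi'|\le2M,\qquad\E|\xi'|^3\le C .
\]
The matrix $A'$ built from $\xi'$ equals $A$ with probability tending to one, and has the same variance profile. For $b\ge3$,
\[
N\,\E|A'_{ij}|^b\le C_bN^{-1/2+(b-3)\eta_N}\to0 .
\]
So Theorem \ref{thm:SE}(c) applies to $A'$.

\medskip\noindent\emph{Necessity.} Suppose $\E|\xi|^b=\infty$ for some $b<4$. Then $N^2\,\PP(|\xi|>N^{1/2+\eta})$ is unbounded for some $\eta>0$. Along a subsequence, $\|A\|_\op\ge\max_{i,j}|A_{ij}|\ge N^\eta$ with probability tending to one.

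Take $f^0=v\in\{\pm1\}^N$, and $f^t(x)=x$, $D^t=1$ for $t\ge1$. Then $\Sigma^t=1$ for $t\ge1$, and $x^t=P_t(A)v$ for a fixed monic polynomial $P_t$ of degree $t$.

Let $u$ be a unit eigenvector of $A$ whose eigenvalue has largest modulus. For uniformly random $v$, the Paley--Zygmund inequality gives $\PP(|u^\sT v|\ge1/2\mid A)\ge3/16$. Hence there is a deterministic $v$ for which $\|x^t\|_2^2\ge cN^{2\eta t-1}$ with probability at least $1/6$. For $t>1/\eta$, this contradicts \eqref{eq:main} with $\psi(x)=x^2$.

\subsection{A smooth counterexample}

Superscripts on $x_i$ denote time. Let $N$ be odd, and fix $E\subset\{2,\dots,N\}$ with $|E|=\lfloor N^{0.9}\rfloor$. Let $y_i=\log(1+\sqrt N)$ on $E$ and $y_i=0$ elsewhere. All empirical moments of $y$ tend to zero. Take
\[
f^0=(\tfrac12,1,\dots,1),\qquad g^1(x,y)=1+\sin\big(\pi(e^y-1)x\big),\qquad g^2(x,y)=x^4 .
\]
State evolution gives $\Sigma^1\to1$, $\Sigma^2\to1$ and $\Sigma^3\to\E G^8=105$.

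Since $N-1$ is even, $\sqrt Nx_j^1\in2\mathbb Z+\xi_{j1}/2$. The oscillation of $g^1$ therefore reads off the first column of the matrix:
\[
f_j^1(x_j^1)=1+\xi_{j1}\one\{j\in E\}.
\]
The derivative of $f_j^1$ vanishes at $x_j^1$, and its Gaussian expectation is exponentially small in $N$. With either choice of memory coefficient,
\[
x_i^2=N^{-1/2}\sum_j\xi_{ij}+N^{-1/2}\sum_{j\in E}\xi_{ij}\xi_{j1}+o(1).
\]
For $i=1$ the second sum equals $|E|$. For $i\ne1$ it is a sum of independent signs. By Hoeffding's inequality, with probability tending to one,
\[
x_1^2=(1+o(1))N^{0.4},\qquad\max_{i\ne1}|x_i^2|\le\log N .
\]
The next memory coefficient is $0$ if deterministic, and $O(N^{0.2})$ if empirical. So, uniformly in $i$,
\[
x_i^3=A_{i1}(x_1^2)^4+O(\sqrt N\log^4N)=(\xi_{i1}+o(1))N^{1.1}.
\]
This completes the proof of Theorem \ref{thm:sharp}. \qed

\appendix
\section{Reference probability results}

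Let $X_j$ be independent centered real variables, and put $v=\sum_j\E X_j^2$. Rosenthal's inequality states that
\[
\E\Big|\sum_jX_j\Big|^b\le C_b\Big(v^{b/2}+\sum_j\E|X_j|^b\Big)\qquad(b\ge2).
\]
For independent $Y_j\ge0$ it takes the form $\E(\sum_jY_j)^b\le C_b[(\sum_j\E Y_j)^b+\sum_j\E Y_j^b]$. If $|X_j|\le\tau$, Bernstein's inequality gives $\PP(\sum_jX_j>\sqrt{2vy}+\tau y)\le e^{-y}$. These facts and the next one can be found in \cite{BLM13}.

\begin{lemma}[Marton]\label{lem:marton}
Let $Y=(Y_1,\dots,Y_N)$ have independent components, and let $\hat Y$ have the law of $Y$ conditioned on an event $\Omega$. There is a coupling with
\[
\E\,\#\{i:\hat Y_i\ne Y_i\}\le\sqrt{(N/2)\log(1/\PP(\Omega))}.
\]
\end{lemma}

\begin{lemma}[Lindeberg]\label{lem:clt}
Let the second and third partial derivatives of $\varphi:\R^q\to\R$ be bounded by $1$. For positive semidefinite $\Sigma,\Sigma'$,
\begin{equation}\label{eq:interp}
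\big|\E\varphi(\Sigma^{1/2}G)-\E\varphi((\Sigma')^{1/2}G)\big|\le c_q|\Sigma-\Sigma'| .
\end{equation}
If $X_j\in\R^q$ are independent and centered, with $\sum_j\E X_jX_j^\sT=\Sigma'$, then
\[
\Big|\E\varphi\Big(\sum_jX_j\Big)-\E\varphi(\Sigma^{1/2}G)\Big|\le c_q\sum_j\Big[\E\big(|X_j|^2\wedge|X_j|^3\big)+\big(\E|X_j|^2\big)^{3/2}\Big]+c_q|\Sigma-\Sigma'| .
\]
\end{lemma}

\begin{proof}
Along the segment from $\Sigma$ to $\Sigma'$, the derivative of the Gaussian expectation is $\frac12\E\tr[(\Sigma'-\Sigma)\nabla^2\varphi]$. This gives \eqref{eq:interp}. For the second bound, replace the $X_j$ one at a time by Gaussian vectors with the same covariances. The Taylor remainder after order two, for an increment $x$, is at most $c_q(|x|^2\wedge|x|^3)$.
\end{proof}

\end{document}
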